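\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\F{\mathbb{F}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\wt}{wt}

\title[Improved upper bounds for linear $q$-ary $k$-hash codes]{Improved upper bounds on the rate\\ of linear $q$-ary $k$-hash codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lower the upper bound on the asymptotic rate of linear trifferent codes from $0.2198$ to $0.2044$. We also strengthen the inequality of Della Fiore and Dalai between the rate and the distance of linear $k$-hash codes in $\F_q^n$, for all $q\geq k\geq 4$ and, when $k=3$, for all non-prime $q$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $q\geq k\geq 3$. A set $C$ of words of length $n$ over a $q$-letter alphabet is a \emph{$k$-hash code} if any $k$ different words of $C$ show $k$ different letters in some coordinate. For $q=k=3$ one speaks of \emph{trifferent} codes. We are interested in the largest possible rate
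$$
R=\frac1n\log_q|C|
$$
as $n\to\infty$. The question originates in perfect hashing and in zero-error list decoding, and the classical bounds are those of Fredman and Koml\'os \cite{FK} and of K\"orner and Marton \cite{KM}. On large alphabets these are superseded by the bound of Blackburn and Wild \cite{BW},
\begin{equation}\label{eq:BW}
R\leq \frac1{k-1}+o(1)\,.
\end{equation}
For trifferent codes, the elementary estimate $|C|\leq 2(3/2)^n$ has so far been improved only by polynomial factors, see \cite{BK}.

More is known when $C$ is a linear subspace of $\F_q^n$. In this case we write $m$ for its dimension, so that $R=m/n$. Pohoata and Zakharov \cite{PZ} proved that long linear trifferent codes have $R\leq 1/4-\epsilon$ for some $\epsilon>0$. Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP} identified them with ternary minimal codes and obtained
\begin{equation}\label{eq:BDGP}
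R\leq 0.2198+o(1)\,,\qquad\text{that is,}\qquad |C|\leq 1.2732^{\,n+o(n)}\,.
\end{equation}
Della Fiore and Dalai \cite{DD} treated all $q$ and $k$. Their main theorem states that a linear $k$-hash code of relative distance $\delta$ satisfies
\begin{equation}\label{eq:DD}
R\leq\frac{\delta}{S(q,k)}+o(1)\,,\qquad
S(q,k)=\sum_{i=1}^{k-2}\ \prod_{j=2}^{i+1}\frac{q-1}{q-j}\,.
\end{equation}
Their later paper \cite{DD2} extends \eqref{eq:DD} to $k$-hash distances, with the same constant. A bound on $R$ alone follows by eliminating $\delta$, for instance through the linear programming bound \cite{MRRW,Aal}. This reads $R\leq R_{LP}(\delta)+o(1)$, where
\begin{equation}\label{eq:LP}
R_{LP}(\delta)=H_q\left(\frac1q\Big(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\Big)^2\right)
\end{equation}
for $\delta\leq 1-1/q$, $R_{LP}(\delta)=0$ for larger $\delta$, and $H_q$ is the $q$-ary entropy function. For $q=k=3$ the outcome is \eqref{eq:BDGP}. The bound \eqref{eq:LP} was itself improved in 2026, first for binary codes \cite{OAI} and then for all alphabets \cite{AG,ABCR}, and these improvements can also be inserted in \eqref{eq:DD}.

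In the other direction, a union bound over random generator matrices (see \cite{Bas}) shows that for $q>\binom k2$ there are linear $k$-hash codes with
\begin{equation}\label{eq:lower}
R\geq\frac1{k-1}\left(1-\log_q\binom k2\right)-o(1)\,.
\end{equation}

In this paper we improve both \eqref{eq:BDGP} and \eqref{eq:DD}. In Section~\ref{sec:three} we prove a rate bound for linear codes that takes the \emph{largest} weight into account along with the smallest, and deduce that linear trifferent codes satisfy
$$
R\leq 0.2044+o(1)\,,\qquad\text{that is,}\qquad |C|\leq 1.2518^{\,n+o(n)}\,.
$$
The same tool gives better lower bounds on the length of minimal codes. In Section~\ref{sec:general} we prove \eqref{eq:DD} with a new constant $T(q,k)$, which exceeds $S(q,k)$ unless $k=3$ and $q$ is prime. In Section~\ref{sec:bounds} we work out the resulting bounds. In particular, for fixed $k$ and fixed characteristic, the best rate falls short of $1/(k-1)$ by an amount of exact order $1/\log q$. For $k=3$ and primes $q\geq5$ we obtain no improvement.

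\section{A stronger bound for $q=k=3$}\label{sec:three}

As in \cite{DD}, we use the following covering bound, due to Jamison for $t=1$ and to Bruen in general.

\begin{lemma}[\cite{Jam,Bru}]\label{lem:bruen}
Let $q$ be any prime power and $r,t\geq1$. If a multiset of affine hyperplanes of $\F_q^r$ misses the origin and covers every other point at least $t$ times, then it has at least $(r+t-1)(q-1)$ members.
\end{lemma}

The weights of a linear trifferent code are confined from both sides. Both estimates are known in the language of minimal codes \cite{AB,ABNR}, and we include the short proof.

\begin{lemma}\label{lem:weights}
Every nonzero word $x$ of a linear trifferent code $C$ of length $n$ and dimension $m\geq2$ satisfies
$$
2(m-1)\leq\wt(x)\leq n-(m-1)\,.
$$
\end{lemma}

\begin{proof}
Let $C'$ be a complement of $\langle x\rangle$ in $C$. For each nonzero $y\in C'$, the words $0,x,y$ are distinct in some coordinate $i$, which means that $y_i=-x_i\neq0$. So at most $\wt(x)$ affine hyperplanes of $C'$, none through the origin, cover $C'\setminus\{0\}$. Lemma~\ref{lem:bruen} gives the lower bound.

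If $x$ had fewer than $m-1$ zeros, some nonzero $y\in C'$ would vanish on all of them. Consider the distinct words $0$, $x+y$, $x-y$. Where $x_i=0$ they coincide. Where $x_i\neq0$ their entries add up to $2x_i\neq0$, whereas three distinct elements of $\F_3$ add up to $0$. This contradicts trifference.
\end{proof}

The bound \eqref{eq:BDGP} uses only the lower estimate. To exploit the upper one we work in the coset graph of the dual code, whose eigenvalues are determined by the weights of $C$. This graph was used for covering problems by Delorme and Sol\'e \cite{DS} and for rate bounds by Friedman and Tillich \cite{FT}. Iceland and Samorodnitsky \cite{IS} improved the linear programming bound for LDPC codes by showing that its balls are small. Here the balls will be small because the largest weight is. The threshold in \eqref{eq:cond} below is familiar from spectral bounds on diameters \cite{CFM}. Put
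$$
\varphi(z)=\ln(1+z)-\frac z{1+z}\,.
$$

\begin{theorem}\label{thm:two}
Fix a prime power $q$ and numbers $0<\delta\leq\Delta\leq1$ and $0<\theta_0\leq\theta<1$ with
\begin{equation}\label{eq:cond}
\Delta(1-\theta)^2<\delta(1+\theta)^2\,.
\end{equation}
If all nonzero weights of a linear code $C\subseteq\F_q^n$ lie in $[\delta n,\Delta n]$, then
\begin{equation}\label{eq:two}
R\ln q\leq\ln\big(1+(q-1)\theta_0^2\big)+2q\Delta\big(\varphi(\theta)-\varphi(\theta_0)\big)+\frac{2q\Delta\theta^2}{(1+\theta)^2}\ln\frac1\theta+o(1)\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $G$ be an $m\times n$ generator matrix of $C$. Its columns $g_1,\ldots,g_n$ span $V=\F_q^m$. For $f:V\to\mathbb R$ set $\|f\|^2=\sum_v f(v)^2$ and
$$
\E(f)=\frac1{2q}\sum_{v\in V}\sum_{i=1}^n\sum_{\beta\in\F_q}\big(f(v+\beta g_i)-f(v)\big)^2\,.
$$
Let $\chi$ be a nontrivial additive character of $\F_q$ and $\hat f(u)=q^{-m/2}\sum_vf(v)\overline{\chi(u\cdot v)}$. The sum $\sum_\beta|\chi(\beta\,u\cdot g_i)-1|^2$ equals $2q$ if $u\cdot g_i\neq0$, and $0$ otherwise. By Parseval's identity, $\E(f)=\sum_u\wt(uG)|\hat f(u)|^2$. Therefore
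\begin{equation}\label{eq:spec}
\delta n\left(\|f\|^2-q^{-m}\Big(\sum_vf(v)\Big)^2\right)\leq\E(f)\leq\Delta n\|f\|^2\,.
\end{equation}

For $v\in V$, let $|v|$ be the least number of columns whose span contains $v$. Adding $\beta g_i$ to $v$ changes $|v|$ by at most one. Let $\kappa(v)$ count the pairs $(i,\beta)$ with $|v+\beta g_i|=|v|-1$. Deleting any one term from a shortest representation of $v$ gives such a pair, so
\begin{equation}\label{eq:kappa}
\kappa(v)\geq|v|\,.
\end{equation}
For $0<z<1$ define
$$
W(z)=\sum_vz^{2|v|}\,,\qquad K(z)=\sum_v\kappa(v)z^{2|v|}\,,\qquad \mu(z)=\frac{q\Delta z^2}{(1+z)^2}\,.
$$

We apply \eqref{eq:spec} to the two functions $f_z(v)=z^{|v|}$ and $f_{-z}(v)=(-z)^{|v|}$, both of squared norm $W(z)$. Only the triples $(v,i,\beta)$ that change $|v|$ contribute to $\E$. The involution $(v,i,\beta)\mapsto(v+\beta g_i,i,-\beta)$ matches those that increase $|v|$ with those that decrease it. Hence
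\begin{equation}\label{eq:pm}
\E(f_z)=\frac{(1-z)^2}{qz^2}K(z)\,,\qquad \E(f_{-z})=\frac{(1+z)^2}{qz^2}K(z)\,.
\end{equation}
The upper bound in \eqref{eq:spec}, applied to $f_{-z}$, now gives
\begin{equation}\label{eq:K}
K(z)\leq n\mu(z)W(z)\,.
\end{equation}
We draw two consequences from this inequality.

First, $W$ grows slowly. By \eqref{eq:kappa} we have $zW'(z)\leq2K(z)$, so
\begin{equation}\label{eq:ode}
\frac{d}{dz}\ln W(z)\leq\frac{2n\mu(z)}z=2nq\Delta\,\varphi'(z)\,.
\end{equation}
Each $v$ equals $\sum_ic_ig_i$ for some $c\in\F_q^n$ of weight $|v|$, whence $W(\theta_0)\leq(1+(q-1)\theta_0^2)^n$. Integrating \eqref{eq:ode} from $\theta_0$ to $\theta$ we get
\begin{equation}\label{eq:W}
\frac1n\ln W(\theta)\leq\ln\big(1+(q-1)\theta_0^2\big)+2q\Delta\big(\varphi(\theta)-\varphi(\theta_0)\big)\,.
\end{equation}

Second, $f_\theta$ is correlated with the constant function. By \eqref{eq:cond}, the number
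$$
\eta=1-\frac{\Delta(1-\theta)^2}{\delta(1+\theta)^2}
$$
lies in $(0,1)$, and \eqref{eq:pm} and \eqref{eq:K} give $\E(f_\theta)\leq(1-\eta)\delta nW(\theta)$. The lower bound in \eqref{eq:spec} then forces
\begin{equation}\label{eq:corr}
\Big(\sum_v\theta^{|v|}\Big)^2\geq\eta\,q^mW(\theta)\,.
\end{equation}

It remains to combine the two. Let $0<\epsilon<1/2$ and $\theta'=\theta^{1-\epsilon}$. From \eqref{eq:corr} and H\"older's inequality with exponent $2-2\epsilon$,
$$
\big(\eta\,q^mW(\theta)\big)^{1-\epsilon}\leq\Big(\sum_v\theta^{|v|}\Big)^{2-2\epsilon}\leq q^{m(1-2\epsilon)}\,W(\theta')\,.
$$
As $\mu$ is increasing, integrating \eqref{eq:ode} from $\theta$ to $\theta'$ shows that $W(\theta')\leq W(\theta)\,\theta^{-2\epsilon n\mu(\theta')}$. Substituting and taking the power $1/\epsilon$, we find
$$
q^m\leq\eta^{-1/\epsilon}\,W(\theta)\,\theta^{-2n\mu(\theta')}\,.
$$
Choose $\epsilon=n^{-1/2}$. Then $\eta^{-1/\epsilon}=e^{o(n)}$ and $\mu(\theta')=\mu(\theta)+o(1)$, and \eqref{eq:W} yields \eqref{eq:two}.
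\end{proof}

\begin{theorem}\label{thm:triff}
For all sufficiently large $n$, every linear trifferent code of length $n$ has dimension $m<0.2044\,n+1$.
\end{theorem}

\begin{proof}
Suppose that $m-1\geq0.2044\,n$. By Lemma~\ref{lem:weights}, the nonzero weights lie in $[\delta n,\Delta n]$ with $\delta=0.4088$ and $\Delta=0.7956$. Take $\theta_0=0.1$ and $\theta=0.165$. Condition \eqref{eq:cond} holds, because
$$
\Delta(1-\theta)^2<0.5548<\delta(1+\theta)^2\,.
$$
We have $\varphi(\theta)=0.011090\ldots$ and $\varphi(\theta_0)=0.004401\ldots$, and the three terms on the right of \eqref{eq:two} are smaller than $0.01981$, $0.03194$ and $0.17254$, respectively. Thus $R\ln3\leq0.2243+o(1)$. For large $n$ this contradicts $R\ln3>0.2044\ln3>0.2245$.
\end{proof}

\begin{remark}
To derive Theorem~\ref{thm:triff} from \eqref{eq:DD}, one would need to know that ternary codes of relative distance $0.4088$ have rate at most $0.2044$. At this distance $R_{LP}\approx0.266$. We know of no improvement of \eqref{eq:LP} of that size, although we have not run the numerical optimization of \cite{ABCR}.
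\end{remark}

A linear code is \emph{minimal} if any two nonzero words with nested supports are proportional. Nondegenerate minimal codes correspond to strong blocking sets in projective spaces. The linear programming bound shows that minimal codes over $\F_q$ have $n\geq(q+\varepsilon(q)-o(1))m$, where $3+\varepsilon(3)\approx4.55$ and $\varepsilon(q)\leq\sqrt2+\frac12$ for all $q$ \cite{BDGP,Sco}. Theorem~\ref{thm:two} gives more.

\begin{corollary}\label{cor:minimal}
Ternary minimal codes of large dimension $m$ have length $n>4.892\,(m-1)$. If $0<c<2\sqrt2$ and $q$ is large enough in terms of $c$, then minimal codes over $\F_q$ of large dimension $m$ have length $n>(q+c)(m-1)$.
\end{corollary}

\begin{proof}
The nonzero weights of a minimal code are at least $(q-1)(m-1)+1$ by \cite{ABNR}, and at most $n-m+1$ by \cite{AB}. The proof of Theorem~\ref{thm:triff} therefore applies and gives the first claim.

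For the second, let $\rho=1/(q+c)$ and suppose that $m-1\geq\rho n$. We may take $\delta=(q-1)\rho$ and $\Delta=1-\rho$, so that $\Delta-\delta=c\rho$. Condition \eqref{eq:cond} says that $\theta>(\Delta-\delta)/(\sqrt\Delta+\sqrt\delta)^2$, and this quotient is asymptotic to $c/(4q)$ as $q\to\infty$. Fix $c'$ with $c<c'<2\sqrt2$. For large $q$ we can use $\theta_0=\theta=c'/(4q)$. The three terms in \eqref{eq:two} then add up to at most $\frac{c'^2}{8q}\ln q+O(1/q)$, which is less than $\rho\ln q$ for large $q$. Letting $n\to\infty$ gives a contradiction.
\end{proof}

\section{The general case $q\geq k\geq3$}\label{sec:general}

We keep the plan of \cite{DD}, which goes back to \cite{Bas}. Starting from a word of minimum weight, codewords are added one at a time so as to shrink the set of coordinates in which all the chosen words differ. In \cite{DD} each new word comes from Lemma~\ref{lem:bruen} over $\F_q$. We add two other ways of finding it. One takes a light word and rescales it. The other uses the additive structure of the field, and becomes more effective if the process starts from several multiples of the first word.

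Write $q=p^e$ with $p$ prime. For $2\leq s\leq k-1$, let $a=\lfloor\log_ps\rfloor$ and $b=\lfloor s/p^a\rfloor$, so that $0\leq a<e$ and $1\leq b<p$. Define
\begin{equation}\label{eq:gamma}
\gamma_s=1-\frac ae-\max\left\{\frac{b-1}{e(p-1)}\,,\ \log_q\left\lceil\frac b2\right\rceil\right\}\,.
\end{equation}
Then $0<\gamma_s<1$. Moreover,
\begin{equation}\label{eq:gammabounds}
\gamma_2=1-\frac1{e(p-1)}\,,\qquad\gamma_s\leq1-\log_q\frac s3\,,
\end{equation}
the latter because $\lceil b/2\rceil p^a\geq(b+1)p^a/3>s/3$.

The next lemma combines Jamison's bound over the prime field with the box principle. For $s=2$ it amounts to Olson's theorem \cite{Ols} on the Davenport constant of elementary abelian $p$-groups.

\begin{lemma}\label{lem:additive}
There is a set $A\subseteq\F_q$, with $0\in A$ and $|A|=s$, that has the following property. If $\Lambda:\F_q^r\to\F_q^N$ is linear and $r>\gamma_sN$, then $\Lambda(u)\in A^N$ for some $u\neq0$.
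\end{lemma}

\begin{proof}
Identify $\F_q$ with $\F_p^e$ as a vector space over $\F_p$, and let $h=\lceil b/2\rceil$. Since $2h-1\leq b$, there is a set $I\subseteq\F_p$ of size $b$ that contains $0,\pm1,\ldots,\pm(h-1)$. Put
$$
A_0=\F_p^a\times I\times\{0\}^{e-a-1}\,,\qquad B=\F_p^a\times\{0,\ldots,h-1\}\times\{0\}^{e-a-1}\,.
$$
Then $B-B\subseteq A_0$ and $|A_0|=bp^a\leq s$. Let $A$ be any set of size $s$ containing $A_0$. We assume that no $u\neq0$ is mapped into $A_0^N$, and prove that $r\leq\gamma_sN$.

The complement of $A_0$ in $\F_p^e$ is a union of
$$
M=(p-b)+(e-a-1)(p-1)=(e-a)(p-1)-(b-1)
$$
affine hyperplanes that miss the origin. Pull them back through each of the $N$ coordinates of $\Lambda$, and discard the empty preimages. This gives at most $MN$ affine hyperplanes of $\F_p^{er}$ whose union is $\F_p^{er}\setminus\{0\}$. By Lemma~\ref{lem:bruen} over $\F_p$ we have $MN\geq er(p-1)$, that is,
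$$
r\leq\left(1-\frac ae-\frac{b-1}{e(p-1)}\right)N\,.
$$

Next, the map $(u,w)\mapsto\Lambda(u)+w$ is injective on $\F_q^r\times B^N$. Indeed, if $(u,w)$ and $(u',w')$ have the same image, then $\Lambda(u-u')=w'-w\in A_0^N$, so $u=u'$ and then $w=w'$. Hence $q^r|B|^N\leq q^N$, that is,
$$
r\leq\left(1-\frac ae-\log_qh\right)N\,.
$$
The two estimates together say that $r\leq\gamma_sN$.
\end{proof}

For each $s$ with $2\leq s\leq k-1$, set $T_{s,k}=0$ and, for $j=k-1,\ldots,s$,
\begin{equation}\label{eq:rec}
T_{s,j}=\max\left\{\frac{q-1}{q-j}\,(T_{s,j+1}+1)\,,\ \ \frac q{q-j}\,T_{s,j+1}+1\,,\ \ T_{s,j+1}+\frac1{\gamma_s}\right\}\,.
\end{equation}
Finally, let $T(q,k)=\max_sT_{s,s}$. We can now state the general result.

\begin{theorem}\label{thm:main}
Every linear $k$-hash code in $\F_q^n$ with rate $R$ and relative distance $\delta$ satisfies
\begin{equation}\label{eq:main}
R\leq\frac{\delta}{T(q,k)}+o(1)\,.
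\end{equation}
\end{theorem}

\begin{proof}
Let $C$ be the code, and put $\ell=\lceil\log_qn\rceil$ and $r=m-k$. We may assume that $r\geq\ell\geq1$, since otherwise $R=o(1)$. Fix $s$, a set $A$ as in Lemma~\ref{lem:additive}, and a word $x\in C$ of weight $\delta n$.

Call a set $X\subseteq C$ \emph{admissible} if it contains the $s$ words $\beta x$, $\beta\in A$. Let $U(X)$ be the set of coordinates in which the words of $X$ are pairwise distinct. For $s\leq j\leq k$, let $N_j$ be the minimum of $|U(X)|$ over admissible sets of size $j$. Then $N_s=\delta n$, and all the $N_j$ are at least $1$ because $C$ is a $k$-hash code. We prove by downward induction on $j$ that
\begin{equation}\label{eq:claim}
N_j\geq T_{s,j}\,m-O(\log n)\,,
\end{equation}
with a constant depending only on $q$ and $k$. The case $j=s$, for the best $s$, is \eqref{eq:main}. The case $j=k$ is trivial.

Let $j<k$, and take an admissible $X$ of size $j$ such that $U=U(X)$ has $N_j$ elements. Choose a subcode $C'$ of dimension $r$ that meets the span of $X$ only in $0$. For every nonzero $y\in C'$ the set $X\cup\{y\}$ is admissible and has size $j+1$, so
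\begin{equation}\label{eq:next}
|U(X\cup\{y\})|\geq N_{j+1}\geq1\,.
\end{equation}
In each coordinate of $U$, the words of $X$ take the value $0$ and $j-1$ nonzero values. We derive three lower bounds on $N_j$, one for each term of \eqref{eq:rec}.

\emph{Covering.} This is the step of \cite{DD}. For $i\in U$ and each of the $q-j$ values $\beta$ not taken by $X$ in coordinate $i$, the set $\{y\in C':y_i=\beta\}$ is either empty or an affine hyperplane missing the origin. By \eqref{eq:next}, these sets cover each nonzero $y$ at least $N_{j+1}$ times. Lemma~\ref{lem:bruen} gives
\begin{equation}\label{eq:step1}
N_j\geq\frac{q-1}{q-j}\,(N_{j+1}+r-1)\,.
\end{equation}

\emph{Rescaling.} By \eqref{eq:next}, no nonzero word of $C'$ vanishes on $U$, and so $N_j\geq r$. The words of $C'$ that vanish on $r-\ell$ given coordinates of $U$ contain a subspace of dimension $\ell$. Averaging over its nonzero words, as in the Plotkin bound, we find a nonzero $y\in C'$ whose weight $w$ on $U$ satisfies
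$$
w\leq\frac{q-1}q\cdot\frac{N_j-r+\ell}{1-q^{-\ell}}=\frac{q-1}q\,(N_j-r)+O(\log n)\,.
$$
Let $\lambda$ be uniform in $\F_q\setminus\{0\}$. A coordinate $i\in U$ belongs to $U(X\cup\{\lambda y\})$ with probability $(q-j)/(q-1)$ if $y_i\neq0$, and never if $y_i=0$. Hence $N_{j+1}\leq\frac{q-j}{q-1}\,w$, and
\begin{equation}\label{eq:step2}
N_j\geq\frac q{q-j}\,N_{j+1}+r-O(\log n)\,.
\end{equation}

\emph{Additive structure.} The set $X$ contains $0$ and a nonzero multiple of $x$, so $x_i\neq0$ for all $i\in U$. Take $J\subseteq U$ of size $\min\{N_j,\lceil r/\gamma_s\rceil-1\}$. Then $r>\gamma_s|J|$, and Lemma~\ref{lem:additive} applies to the map $y\mapsto(y_i/x_i)_{i\in J}$ on $C'$. It yields a nonzero $y\in C'$ that agrees, in each coordinate of $J$, with one of the words $\beta x$, $\beta\in A$. Thus $U(X\cup\{y\})\subseteq U\setminus J$. By \eqref{eq:next} we have $J\neq U$, so $|J|=\lceil r/\gamma_s\rceil-1$ and
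\begin{equation}\label{eq:step3}
N_j\geq N_{j+1}+\frac r{\gamma_s}-1\,.
\end{equation}

Inserting $r=m-k$ and the inductive bound on $N_{j+1}$ in \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} proves \eqref{eq:claim}.
\end{proof}

\section{Resulting upper bounds}\label{sec:bounds}

We now eliminate $\delta$ from \eqref{eq:main} and compare the outcome with earlier results.

\begin{corollary}\label{cor:plotkin}
Linear $k$-hash codes in $\F_q^n$ have rate
$$
R\leq\left(1+\frac q{q-1}\,T(q,k)\right)^{-1}+o(1)\,.
$$
\end{corollary}

\begin{proof}
Substitute $\delta\geq T(q,k)R-o(1)$ in the Plotkin bound, which gives $R\leq\max\{0,1-\frac q{q-1}\delta\}+o(1)$.
\end{proof}

The function \eqref{eq:LP} is continuous and non-increasing, so the same substitution gives the following.

\begin{corollary}\label{cor:lp}
Linear $k$-hash codes in $\F_q^n$ have rate $R\leq R^*+o(1)$, where $R^*$ is the unique solution of $R^*=R_{LP}\big(T(q,k)R^*\big)$.
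\end{corollary}

Table~\ref{tab} lists some values for $k=3$. In this case \eqref{eq:rec} and \eqref{eq:gammabounds} give
\begin{equation}\label{eq:T3}
T(q,3)=\frac{e(p-1)}{e(p-1)-1}\,,\qquad\text{while}\qquad S(q,3)=\frac{q-1}{q-2}\,.
\end{equation}

\begin{table}[ht]
\caption{Rate bounds for linear $3$-hash codes over $\F_q$, rounded upwards. The entry for $q=3$ comes from Theorem~\ref{thm:triff}, those for $4\leq q\leq16$ from Corollary~\ref{cor:lp}, and the rest from Corollary~\ref{cor:plotkin}.}
\label{tab}
\centering
\begin{tabular}{|r|c|c|l|l|}
\hline
$q$ & $S(q,3)$ & $T(q,3)$ & Best in \cite{DD,DD2} & This paper\\
\hline
$3$ & $2$ & $2$ & $0.2198$ & $0.2044$\\
$4$ & $3/2$ & $2$ & $0.3000$ & $0.245$\\
$8$ & $7/6$ & $3/2$ & $0.4080$ & $0.349$\\
$9$ & $8/7$ & $4/3$ & $0.4200$ & $0.383$\\
$16$ & $15/14$ & $4/3$ & $0.4628$ & $0.408$\\
$25$ & $24/23$ & $8/7$ & $0.4792$ & $0.457$\\
$27$ & $26/25$ & $6/5$ & $0.4808$ & $0.446$\\
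$32$ & $31/30$ & $5/4$ & $0.4839$ & $0.437$\\
$64$ & $63/62$ & $6/5$ & $0.4921$ & $0.451$\\
\hline
\end{tabular}
\end{table}

The bounds of \cite{AG,ABCR} may of course be used in place of \eqref{eq:LP}. Whichever bound is chosen, the comparison with \eqref{eq:DD} comes down to the two constants.

\begin{theorem}\label{thm:comp}
If $k=3$ and $q$ is prime, then $T(q,k)=S(q,k)$. In all other cases $T(q,k)>S(q,k)$.
\end{theorem}

\begin{proof}
For $k=3$ this follows from \eqref{eq:T3}, since $e(p-1)\leq q-1$ with equality only for $e=1$.

Let $k\geq4$. Define $S_k=0$ and $S_j=\frac{q-1}{q-j}(S_{j+1}+1)$, so that $S_2=S(q,k)$. The first term of \eqref{eq:rec} shows that $T_{2,j}\geq S_j$ for all $j$. As $k\geq4$, we have $S_3\geq\frac{q-1}{q-3}>1$. The second term of \eqref{eq:rec} then gives
\[
T_{2,2}\geq\frac q{q-2}\,S_3+1=S_2+\frac{S_3-1}{q-2}>S_2\,.\qedhere
\]
\end{proof}

For example, for $k=4$ and $q=7,\,8,\,16$ the constant rises from $3,\ \frac{14}5,\ \frac{30}{13}$ to $\frac{31}{10},\ 3,\ \frac83$. When $q$ is small compared with $k$, for instance $q\leq2k-4$, the rate is already known to vanish asymptotically \cite{BW}. On large alphabets, on the other hand, the third term of \eqref{eq:rec} changes the behaviour of the bound.

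\begin{corollary}\label{cor:large}
Linear $k$-hash codes in $\F_q^n$, with $q=p^e$, satisfy
\begin{equation}\label{eq:char}
R\leq\frac1{k-1}-\frac{k-2}{(k-1)^2\,e(p-1)}+o(1)
\end{equation}
and, for every $s$ with $2\leq s\leq k-1$,
\begin{equation}\label{eq:poly}
R\leq\frac{1-\log_q(s/3)}{k-s}+o(1)\,.
\end{equation}
\end{corollary}

\begin{proof}
The third term of \eqref{eq:rec} gives $T(q,k)\geq(k-s)/\gamma_s$. By Corollary~\ref{cor:plotkin},
$$
R\leq\frac{\gamma_s}{k-s+\gamma_s}+o(1)\,.
$$
With \eqref{eq:gammabounds}, this implies \eqref{eq:poly}. For \eqref{eq:char}, take $s=2$, write $\gamma_2=1-\sigma$, and note that
\[
\frac{1-\sigma}{k-1-\sigma}=\frac1{k-1}-\frac{(k-2)\sigma}{(k-1)(k-1-\sigma)}\leq\frac1{k-1}-\frac{(k-2)\sigma}{(k-1)^2}\,.\qedhere
\]
\end{proof}

We close by comparing these bounds with the lower bound \eqref{eq:lower}. Let $R(q,k)$ be the upper limit, as $n\to\infty$, of the largest rate of a linear $k$-hash code in $\F_q^n$. If $k$ and $p$ are fixed and $e\to\infty$, then \eqref{eq:lower} and \eqref{eq:char} determine the order of the gap to \eqref{eq:BW}:
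$$
R(q,k)=\frac1{k-1}-\Theta\left(\frac1{\log q}\right)\,.
$$
The gap obtained in \cite{DD} is $O(1/q)$. No bound on the distance of general codes can extract a gap of order $1/\log q$ from \eqref{eq:DD}. Indeed, $S(q,k)=k-2+O(1/q)$, and for square $q$ there are linear codes with $R+\delta\geq1-1/(\sqrt q-1)-o(1)$ \cite{TVZ}.

Finally, let $k\to\infty$ and $q=k^{\alpha+o(1)}$ for a fixed $\alpha>2$, where $o(1)$ now refers to $k$. Here $S(q,k)=(1+o(1))k$, so the bounds of \cite{DD}, like \eqref{eq:BW}, are $(1+o(1))/k$. Taking $s=\lceil k/\ln k\rceil$ in \eqref{eq:poly}, and using \eqref{eq:lower}, we obtain
$$
\frac{1-2/\alpha-o(1)}k\leq R(q,k)\leq\frac{1-1/\alpha+o(1)}k\,,
$$
which halves the distance between the leading constants of the two sides.

\begin{thebibliography}{99}

\bibitem{Aal} M. Aaltonen, \emph{A new upper bound on nonbinary block codes}, Discrete Math. 83 (1990).

\bibitem{ABCR} A. Akhiiarov, P. Boyvalenkov, D. Cherkashin and A. Raigorodskii, \emph{Quantum channel bounds for constant-composition codes}, arXiv:2611.10827.

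\bibitem{ABNR} G. N. Alfarano, M. Borello, A. Neri and A. Ravagnani, \emph{Three combinatorial perspectives on minimal codes}, SIAM J. Discrete Math. 36 (2022).

\bibitem{AG} O. Alrabiah and V. Guruswami, \emph{Binary code rate bounds via classical--quantum channels}, arXiv:2608.09347.

\bibitem{AB} A. Ashikhmin and A. Barg, \emph{Minimal vectors in linear codes}, IEEE Trans. Inform. Theory 44 (1998).

\bibitem{Bas} L. A. Bassalygo, M. Burmester, A. Dyachkov and G. Kabatianskii, \emph{Hash codes}, Proc. IEEE Int. Symp. Inform. Theory (1997).

\bibitem{BK} S. Bhandari and A. Khetan, \emph{Constructions and upper bounds for trifferent codes}, arXiv:2611.33212.

\bibitem{BDGP} A. Bishnoi, J. D'haeseleer, D. Gijswijt and A. Potukuchi, \emph{Blocking sets, minimal codes and trifferent codes}, J. London Math. Soc. 109 (2024).

\bibitem{BW} S. R. Blackburn and P. R. Wild, \emph{Optimal linear perfect hash families}, J. Combin. Theory Ser. A 83 (1998).

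\bibitem{Bru} A. A. Bruen, \emph{Polynomial multiplicities over finite fields and intersection sets}, J. Combin. Theory Ser. A 60 (1992).

\bibitem{CFM} F. R. K. Chung, V. Faber and T. A. Manteuffel, \emph{An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian}, SIAM J. Discrete Math. 7 (1994).

\bibitem{DD} S. Della Fiore and M. Dalai, \emph{Upper bounds on the rate of linear $q$-ary $k$-hash codes}, arXiv:2401.16288.

\bibitem{DD2} S. Della Fiore and M. Dalai, \emph{Bounds on $k$-hash distances and rates of linear codes}, arXiv:2505.05239.

\bibitem{DS} C. Delorme and P. Sol\'e, \emph{Diameter, covering index, covering radius and eigenvalues}, European J. Combin. 12 (1991).

\bibitem{FK} M. L. Fredman and J. Koml\'os, \emph{On the size of separating systems and families of perfect hash functions}, SIAM J. Algebraic Discrete Methods 5 (1984).

\bibitem{FT} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. 19 (2005).

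\bibitem{IS} E. Iceland and A. Samorodnitsky, \emph{On coset leader graphs of LDPC codes}, IEEE Trans. Inform. Theory 61 (2015).

\bibitem{Jam} R. E. Jamison, \emph{Covering finite fields with cosets of subspaces}, J. Combin. Theory Ser. A 22 (1977).

\bibitem{KM} J. K\"orner and K. Marton, \emph{New bounds for perfect hashing via information theory}, European J. Combin. 9 (1988).

\bibitem{MRRW} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, \emph{New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory 23 (1977).

\bibitem{Ols} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory 1 (1969).

\bibitem{OAI} OpenAI, \emph{Improved bounds for binary and spherical codes}, in Ten Advances in Mathematics and Theoretical Computer Science (2026), Chapter 2.

\bibitem{PZ} C. Pohoata and D. Zakharov, \emph{On the trifference problem for linear codes}, IEEE Trans. Inform. Theory 68 (2022).

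\bibitem{Sco} M. Scotti, \emph{On the lower bound for the length of minimal codes}, arXiv:2302.05350.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u adu\c t and T. Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. 109 (1982).

\end{thebibliography}

\end{document}
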